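# Free groups in asymptotic cones of Hamiltonian groups, from the energy–capacity inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarez-Gavela et al. proved that the free group $F_2$ embeds in every asymptotic cone of $\mathrm{Ham}(\Sigma\times M)$ with Hofer's metric, where $\Sigma$ is a closed surface of genus at least $4$ and $M$ is closed and symplectically aspherical. We give a short proof whose only input from symplectic rigidity is the energy–capacity inequality, applied once to a rectangle times $M$. It involves no periodic orbits, actions, indices or Floer complexes. It works for every genus at least $2$ and every closed $M$.

## 1. Introduction

Manifolds are assumed connected. The Hofer norm $\|\phi\|$ of a Hamiltonian diffeomorphism is the infimum of $\int_0^1(\max H_s-\min H_s)\,ds$ over compactly supported Hamiltonians $H$ with time-one map $\phi$. It is symmetric, subadditive, and invariant under conjugation by symplectomorphisms.

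For a non-principal ultrafilter $\mathcal U$ on $\mathbb N$, the asymptotic cone $\mathrm{Cone}_{\mathcal U}(\mathrm{Ham},d_{\mathrm H})$ is the group of sequences $(\phi_k)$ with $\|\phi_k\|=O(k)$, modulo those with $\lim_{\mathcal U}\|\phi_k\|/k=0$.

**Theorem 1.** *Let $\Sigma$ be a closed symplectic surface of genus $g\ge2$, and let $M$ be any closed symplectic manifold, possibly a point. For every non-principal ultrafilter $\mathcal U$, the free product $\mathbb R*\mathbb R$, and hence $F_2=\mathbb Z*\mathbb Z$, embeds in $\mathrm{Cone}_{\mathcal U}(\mathrm{Ham}(\Sigma\times M),d_{\mathrm H})$.*

### Previous results

The embedding of $F_2$ for $g\geq4$ and symplectically aspherical $M$ is the main theorem of Alvarez-Gavela et al. [1, Theorem 1.1]. Their proof builds on the egg-beater maps of Polterovich and Shelukhin [10]. It finds all periodic orbits in certain free homotopy classes, computes their actions and Conley–Zehnder indices, and deduces a lower bound for the boundary depth of the Floer complex. Powers of the generators are treated separately, using spectral invariants.

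Chor [2] extended this proof to genus $2$ and $3$. Wang [15] treated other higher-dimensional manifolds using the Floer theory of linked twist maps. Polterovich and Shelukhin [11] recently treated $S^2$, using Lagrangian Floer theory in its fourth symmetric product. Earlier, Khanevsky [7] bounded the norm of one commutator of two shears from below by enumerating holomorphic strips.

There is an older and easier way to bound Hofer norms on surfaces, due to Lalonde and McDuff [8]: lift to the universal cover and apply the energy–capacity inequality. An observation of Khanevsky, recorded in [1, §1.6], is that this handles words with nonzero abelianization. It is noted there that the approach fails on the commutator subgroup.

### What is new

We make the energy–capacity approach work for all words. Instead of looking for a large displaced disc, we follow the energy needed to separate two sets, one syllable of the word at a time. The new ingredient is an elementary *comb lemma* (Lemma 3): if a thin set running along the spine of a comb can be moved cheaply off the teeth, then it can be moved cheaply off the spine. Its proof is a composition of three explicit maps.

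This replaces all the dynamical and Floer-theoretic computations of [1]. It also removes the asphericity assumption made in [1, 2].

Our lower bound decays exponentially with the number of syllables. This is irrelevant for the embedding theorem, but we do not recover the supplementary estimate [1, Theorem 1.4], whose constant is independent of the word.

## 2. Separation energy

Fix $M$. For a subset $K$ and a map $a$ of a surface, write $\hat K=K\times M$ and $\hat a=a\times\mathrm{id}_M$. The plane carries the form $dx\wedge dy$, and a function $H$ generates the vector field $(-\partial_yH,\partial_xH)$. Let $\mathcal G$ be the group of time-one maps of compactly supported Hamiltonians on $\mathbb R^2\times M$.

A *disc* will mean a noncompact simply connected surface without boundary, equipped with an area form of finite or infinite area. We use two standard facts.

**(A) Energy–capacity inequality.** *If $B\subset\mathbb R^2$ is a closed rectangle and $\psi\in\mathcal G$ satisfies $\psi(\hat B)\cap\hat B=\emptyset$, then $\|\psi\|\ge\operatorname{area}(B)$.*

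For $M$ a point this is Hofer's inequality [6]; stabilized versions go back to [8, 9]. The stated form follows from [13, Theorem 1.1]: in a closed symplectic manifold, the displacement energy of a set is at least its Hofer–Zehnder capacity $c_{HZ}$. Apply this in $(\mathbb R^2/L\mathbb Z^2)\times M$, with $L$ large enough to accommodate the support of a given Hamiltonian generating $\psi$. Admissible Hamiltonians on $B$ pull back to admissible Hamiltonians on $\hat B$, so $c_{HZ}(\hat B)\ge c_{HZ}(B)=\operatorname{area}(B)$.

**(B) Embeddings of discs.** *Every disc is symplectomorphic to a round open disc or to $\mathbb R^2$. On any given compact subset of a disc, two symplectic embeddings of the disc in $\mathbb R^2$ differ by a symplectomorphism of $\mathbb R^2$.*

The first assertion is the noncompact Moser theorem of Greene and Shiohama [5]. The second follows from it and the extension after restriction principle [3, 12]. That principle says that a symplectic embedding of a round open disc in $\mathbb R^2$ agrees, on any given compact subset, with a symplectomorphism of $\mathbb R^2$.

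For compact sets $K,U\subset\mathbb R^2$, define the *separation energy* (compare [7])
$$e(K,U)=\inf\{\|\psi\| : \psi\in\mathcal G,\ \psi(\hat K)\cap\hat U=\emptyset\}.$$
It is finite, as a cut-off translation shows, and it vanishes when $K\cap U=\emptyset$. Conjugation invariance gives $e(aK,aU)=e(K,U)$ for every symplectomorphism $a$ of the plane. The triangle inequality gives
$$e(K',U)\le e(K,U)+\|\phi\|\qquad\text{if }\phi\in\mathcal G\text{ and }\phi(\hat K)=\hat K'.\tag{1}$$

For compact subsets of an arbitrary disc $X$, define $e$ by embedding $X$ symplectically in the plane. By (B), the choice of embedding does not matter. Consequently,
$$e\text{ is preserved by symplectic embeddings of one disc in another.}\tag{2}$$

Part (a) of the next lemma is the familiar commutator trick, as in [4]. For part (b), compare [14].

**Lemma 2.** *Let $K,U,V\subset\mathbb R^2$ be compact, and let $a$ be a symplectomorphism of $\mathbb R^2$.*

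*(a) If $a$ is the identity outside $U$, then $e(K,V)\le e(K,aV)+2e(K,U)$.*

*(b) If $a$ is the time-one map of a compactly supported autonomous Hamiltonian $H$ with $|H|<c$ on $K$, where $c>0$, then $e(K,V)\le e(K,aV)+2c$.*

*Proof.* If $\phi\in\mathcal G$ agrees with $\hat a$ on $\hat K$, then (1) gives
$$e(K,V)=e(aK,aV)\le e(K,aV)+\|\phi\|.$$
It remains to find such a $\phi$ in each case.

(a) Suppose $\psi\in\mathcal G$ moves $\hat K$ off $\hat U$. Then $\hat a$ fixes $\psi(\hat K)$ pointwise. Hence $\phi=(\hat a\psi^{-1}\hat a^{-1})\psi$ agrees with $\hat a$ on $\hat K$, and $\|\phi\|\le2\|\psi\|$. Take the infimum over $\psi$.

(b) Choose a smooth function $\lambda:\mathbb R\to[-c,c]$ equal to the identity near $H(K)\cup\{0\}$. Since $H$ is constant along its trajectories, the flows of $H$ and $\lambda\circ H$ agree on $K$. Let $\phi$ be generated by the pullback of $\lambda\circ H$ to $\mathbb R^2\times M$. Then $\|\phi\|\le 2c$. ∎

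## 3. The comb lemma

Fix $r\ge10$ and $t\in\mathbb R$. In the horizontal band
$$R(t,r)=\mathbb R\times(t-3r,t+3r),$$
the *spine* is the rectangle $[-3,3]\times[t-r,t+r]$. The *teeth* are the rectangles
$$[-20r,20r]\times[10n-3,10n+3],\qquad n\in\mathbb Z,\quad|10n-t|\le2r.$$

**Lemma 3.** *Let $X$ be a disc containing finitely many disjoint symplectic copies of $R(t,r)$. Let $B$ be the union of their spines and $U$ the union of their teeth. If a compact set $K\subset X$ meets each copy only within $\{|x|<4\}$, then*
$$e(K,B)\le4\,e(K,U)+40.$$

The idea is to push the spine sideways off $K$. We split the Hamiltonian of this push into a part supported on the teeth and a part supported near the gaps between them. A vertical shift by half a period carries the gaps into the teeth, and this shift is cheap because $K$ is thin.

*Proof.* Embed $X$ in the plane. Each Hamiltonian below is compactly supported in $R(t,r)$. We use it in all the copies simultaneously and extend it by zero.

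Choose a smooth $10$-periodic function $\chi:\mathbb R\to[0,1]$, supported in $(-3,3)+10\mathbb Z$, such that
$$\chi(y)+\chi(y+5)=1,\qquad|\chi'|\le2.$$
For example, let $\chi=1$ on $[-2,2]$, let it decrease to $0$ inside $(2,3)$, and extend it by the displayed identity. Put
$$p(y)=7(y-t)\chi(y),\qquad q(y)=7(y-t-5)\chi(y).$$
Then $p(y)+q(y+5)=7(y-t)$, so
$$p'(y)+q'(y+5)=7.\tag{3}$$

Let $Q=\{|x|<16r,\ |y-t|<r+6\}$. Choose a cutoff $\kappa(x)$ supported in $(-20r,20r)$ and equal to $1$ on $[-16r,16r]$. Choose also a compactly supported cutoff $\beta:R(t,r)\to[0,1]$ equal to $1$ on $Q$. Define three time-one maps:

- $a$ is generated by $-\kappa(x)p(y)$ on the teeth, extended by zero;
- $\theta$ is generated by $5x\,\beta(x,y)$;
- $b$ is generated by $-\kappa(x)q(y)$ on the teeth, extended by zero.

Since $r+9\le2r$, every point of $Q$ with $\chi(y)\ne0$ lies in a tooth. Thus on $Q$ the three Hamiltonians equal $-p(y)$, $5x$ and $-q(y)$. For a point $(x,y)$ of the spine, (3) now gives
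$$(x,y)\ \overset{a}{\longmapsto}\ (x+p'(y),\,y)\ \overset{\theta}{\longmapsto}\ (x+p'(y),\,y+5)\ \overset{b}{\longmapsto}\ (x+7,\,y+5).$$
Indeed, $|x+p'(y)|\le3+7+14r<16r$, so these four points and the straight trajectories between them lie in $Q$.

The final point lies in the band and has first coordinate at least $4$. Therefore $b\theta a(B)\cap K=\emptyset$.

The maps $a$ and $b$ are the identity outside $U$, and $|5x\beta|<20$ on $K$. Three applications of Lemma 2 give
$$\begin{aligned}
e(K,B)&\le e(K,aB)+2e(K,U)\\
&\le e(K,\theta aB)+2e(K,U)+40\\
&\le e(K,b\theta aB)+4e(K,U)+40\\
&=4e(K,U)+40.\qquad\blacksquare
\end{aligned}$$

## 4. Proof of Theorem 1

### Two flows

We use two crossing shears on a one-holed torus, as in [7]. In $\mathbb R^2/10\mathbb Z^2$, consider the annuli $A_1=\{|x|<4\}$ and $A_2=\{|y|<4\}$, and put $N=A_1\cup A_2$. Form $\Sigma$ by attaching $g-1$ handles inside the complementary square, and extend $dx\wedge dy$ from $N$ to an area form on $\Sigma$.

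It suffices to treat this model. By Moser's theorem, any closed symplectic surface of genus $g$ is symplectomorphic to it after rescaling. Rescaling the form on the whole of $\Sigma\times M$ only multiplies the Hofer metric by a constant.

Choose a smooth function $h$, compactly supported in $(-4,4)$, with $h(s)=s$ on $[-3,3]$. Let $f_1^t$ and $f_2^t$ be the flows on $\Sigma$ of $h(x)$ on $A_1$ and of $h(y)$ on $A_2$, each extended by zero. Each flow translates the middle part of its annulus, of width $6$, at unit speed.

**Proposition 4.** *Let $w=f_{i_m}^{t_m}\cdots f_{i_1}^{t_1}$, where $m\geq1$, the indices $i_j\in\{1,2\}$ alternate, and $t_j\in\mathbb R$. Put $\tau=\min_j|t_j|$. Then, in $\mathrm{Ham}(\Sigma\times M)$,*
$$\|\hat w\|\ge80^{-m}\tau-14.$$

*Proposition 4 implies Theorem 1.* We have $\|\hat f_i^{\,t}\|\le|t|(\max h-\min h)$. Hence $t\mapsto[(\hat f_i^{\,kt})_k]$, for $i=1,2$, are two homomorphisms from $\mathbb R$ to the cone. Together they define a homomorphism on $\mathbb R*\mathbb R$. A nontrivial element of $\mathbb R*\mathbb R$ is an alternating word with nonzero exponents $t_1,\dots,t_m$. By the proposition, its image $[(\phi_k)]$ satisfies
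$$\lim_{\mathcal U}\frac{\|\phi_k\|}{k}\ge80^{-m}\min_j|t_j|>0.$$
So the homomorphism is injective. ∎

### Proof of Proposition 4

Put $r_j=20^{j-m}\tau/4$ for $1\le j\le m$. If $r_1<10$, then $80^{-m}\tau<1$ and there is nothing to prove. We may therefore assume
$$10\le r_j\le|t_j|/4\qquad\text{for all }j.\tag{4}$$

**Step 1: a tree of strips.** Let $P$ be the universal cover of $\Sigma$. By (B), it is symplectomorphic to $\mathbb R^2$. Let $\sigma_j:P\to P$ be the time-$t_j$ map of the lifted flow of $f_{i_j}$.

Since $g\ge2$, the boundary circle of $N$ is essential, so $\pi_1(N)$ injects into $\pi_1(\Sigma)$. A component $W\subset P$ of the preimage of $N$ is therefore the universal cover of $N$. As $N$ is a thickened figure eight, $W$ is a thickened four-valent tree.

Call the components of the preimage of $A_i$ in $W$ the *strips of type $i$*. They are thickened lines of this tree. Distinct strips of the same type are disjoint. Strips of different types are disjoint or cross in one square. The graph whose vertices are strips and whose edges are crossings is again a tree.

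Root this graph at a strip whose type is not $i_1$. For $1\le j\le m$, the strips of depth $j$ then have type $i_j$. Let $W_j$ be the union of the strips of depth at most $j$. By van Kampen's theorem, $W_j$ is a disc.

The map $\sigma_j$ preserves each strip of type $i_j$ and fixes the other points of $W$. By parity of depth, a strip of that type which meets $W_j$ is contained in $W_j$. Hence
$$\sigma_j(W_j)=W_j.\tag{5}$$

Identify each strip $S$ of depth $j\ge1$ with $(-4,4)\times\mathbb R$, by an orientation-preserving isometry for the flat metric, so that it crosses its parent in $(-4,4)^2$. There are two such identifications. Choose the one in which the flow along $S$ moves $[-3,3]\times\mathbb R$ upwards. Thus
$$\sigma_j(x,y)=(x,y+t_j)\qquad\text{for }|x|\le3.\tag{6}$$
These coordinates extend over the children of $S$, which become the horizontal strips
$$\mathbb R\times(10n-4,10n+4),\qquad n\in\mathbb Z\setminus\{0\}.\tag{7}$$
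Call $[-3,3]\times[-r_j,r_j]$ the *box* of $S$.

Let $K_0=U_1$ be the box of one strip of depth $1$, and put $K_j=\sigma_j(K_{j-1})$. By (5), $K_j\subset W_j$ for $j\ge1$. By (A) and (2),
$$e(K_0,U_1)\ge12r_1.\tag{8}$$

**Step 2: passing one syllable.** Suppose $j<m$ and $U_j$ is the union of the boxes of finitely many strips of depth $j$. We construct a finite union $U_{j+1}$ of boxes of depth $j+1$ such that
$$e(K_{j-1},U_j)\le4\,e(K_j,U_{j+1})+40.\tag{9}$$

A strip of depth $j$ meets the other strips of $W_j$ only in its central square. We can therefore enlarge $W_j$ abstractly by widening the two ends $(-4,4)\times\{|y|>5\}$ of every such strip to half-planes $\mathbb R\times\{|y|>5\}$, using a separate half-plane for each end. The resulting surface $X_j$ is a disc, again by van Kampen's theorem.

By (7), $X_j$ contains a copy of $W_{j+1}$: the children of each strip of depth $j$ lie in its two half-planes. Thus $W_{j+1}$ is a subdisc of both $P$ and $X_j$. By (2), separation energies of compact subsets of $W_{j+1}$ may be computed in either one.

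For each strip whose box belongs to $U_j$, take the band $R(t_j,r_j)$ in its coordinates. By (4), this band lies in one of the two half-planes attached to that strip. These finitely many bands in $X_j$ are disjoint and have the following properties.

- By (6), the union of their spines is $\sigma_j(U_j)$.
- By (7) and $r_{j+1}=20r_j$, each tooth is the box of a strip of depth $j+1$. Define $U_{j+1}$ to be the union of the teeth.
- Since $K_j\subset W_j$, the set $K_j$ meets each band only within $\{|x|<4\}$.

Invariance under $\sigma_j$ in $P$, followed by Lemma 3 in $X_j$, gives
$$e(K_{j-1},U_j)=e(K_j,\sigma_jU_j)\le4\,e(K_j,U_{j+1})+40.$$
This is (9).

**Step 3: the last syllable.** We claim that
$$e(K_{m-1},U_m)\le\|\hat w\|.\tag{10}$$

First, $K_0\cap\sigma_m(U_m)=\emptyset$. Indeed, $\sigma_m(U_m)$ is contained in strips of depth $m$, where it lies in $\{|y|\ge3r_m\}$ by (4) and (6). The set $K_0$ meets such a strip only in $\{|y|\le r_1\}$ if $m=1$, and only in the central square if $m>1$.

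Now let $F_s$ be any Hamiltonian on $\Sigma\times M$ generating $\hat w$. Subtracting a function of time, assume that $\min F_s\le0\le\max F_s$. The pullback of $F$ to $P\times M$ generates a lift of $\hat w$ that commutes with the deck group $\pi_1(\Sigma)$. The map $\hat\sigma_m\cdots\hat\sigma_1$ is another such lift. The two differ by a central deck transformation, so they are equal, because $\pi_1(\Sigma)$ has trivial centre.

Multiply the pullback of $F$ by a compactly supported cutoff with values in $[0,1]$, equal to $1$ near the compact set swept out by $\hat K_0$. This does not increase the oscillation. We obtain $\phi\in\mathcal G$ with
$$\phi(\hat K_0)=\hat K_m,\qquad\|\phi\|\le\int_0^1(\max F_s-\min F_s)\,ds.$$
By (1),
$$e(K_{m-1},U_m)=e(K_m,\sigma_mU_m)\le e(K_0,\sigma_mU_m)+\|\phi\|=\|\phi\|.$$
Taking the infimum over $F$ proves (10).

**Conclusion.** Put $E_j=e(K_{j-1},U_j)+14$. By (9), $E_j\le4E_{j+1}$. Together with (8) and (10), this gives
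$$\|\hat w\|+14\ \ge\ E_m\ \ge\ 4^{1-m}E_1\ \ge\ 4^{1-m}\cdot12r_1\ =\ 3\cdot80^{1-m}\tau\ \ge\ 80^{-m}\tau.$$
This proves Proposition 4, and with it Theorem 1. ∎
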